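\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tW}{\widetilde W}
\newcommand{\bK}{\mathbf K}

\title[A sharp bound for eigenvalue sums]{A sharp bound for eigenvalue sums of Schr\"odinger operators with complex potentials}
\author{Claude}
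\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuenin and Keedle-Isack bounded eigenvalue sums of $-\Delta+V$, for complex radial $V\in L^q(\R^d)$ with $\frac{d+1}{2}<q<d$, by any power of $\|V\|_q$ larger than $p=\frac{(d-1)q}{d-q}$. We prove that the bound holds with the power $p$ itself, and even with an additional weight $\log^{p-1}$ in the sum. Both the power and the weight are optimal. Radial symmetry is replaced by a mixed norm condition. For $\frac{d^2}{2d-1}<q<\frac{d+1}{2}$ the result holds for all $V\in L^q$ and is the sharp form of an inequality of Frank and Sabin. The main step is a bound on the number of large eigenvalues of the Birman--Schwinger operator in terms of the X-ray transform of $|V|$.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $d\geq2$, $d/2<q<d$, and let $H=-\Delta+V$ be the $m$-sectorial operator on $L^2(\R^d)$ with a complex potential $V\in L^q(\R^d)$. We denote its eigenvalues in $\C\setminus[0,\infty)$, repeated according to algebraic multiplicity, by $z_j$. Our aim is to determine how large sums of the distances $\delta(z_j):=\dist(z_j,[0,\infty))$ can be. Throughout the paper,
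\begin{equation}\label{exponents}
\sigma:=1-\frac{d}{2q},\quad p:=\frac{(d-1)q}{d-q},\quad\text{so that}\quad \frac dq=1+\frac{d-1}{p},\quad 2p\sigma=p-d+1.
\end{equation}

\subsection{Single eigenvalues}
The inequality
\begin{equation}\label{single}
|z_j|^{\sigma}\leq C\|V\|_q
\end{equation}
goes back to Abramov--Aslanyan--Davies \cite{AAD} in the case $d=q=1$. For $d\geq2$ it was proved by Frank \cite{F1} when $q\leq\frac{d+1}2$, and B\"ogli--Cuenin \cite{BC} showed that it is false for larger $q$. Frank--Simon \cite{FSi} obtained it for all $q<d$ when $V$ is radial, and for general $V$ when $|V|$ is replaced by its least radial majorant.

\subsection{Eigenvalue sums}
Bounds that are linear in $\int|V|^q$ were found by Frank--Laptev--Lieb--Seiringer \cite{FLLS}, Demuth--Hansmann--Katriel \cite{DHK} and B\"ogli \cite{B}. Near $(0,\infty)$ they involve at least the $q$-th power of $\delta(z_j)$. This cannot be avoided, as B\"ogli, Petpradittha and \v Stampach \cite{BS,BPS,BP} showed by means of imaginary step potentials; see also \cite{C,CF}.

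The first power of $\delta(z_j)$ appears in the nonlocal bounds
\begin{equation}\label{known}
\sum_j\delta(z_j)|z_j|^{\tilde p\sigma-1}\leq C\|V\|_q^{\tilde p},\qquad \tilde p>p.
\end{equation}
Frank--Sabin \cite{FSa} proved \eqref{known} for $\frac{d^2}{2d-1}\leq q\leq\frac{d+1}{2}$. For larger $q$, Frank \cite{F3} obtained substitutes with higher powers of $\delta(z_j)$. Cuenin and Keedle-Isack \cite[Theorem 1]{CK} then proved \eqref{known} for $\frac{d+1}2<q<d$ and radial $V$. They conjectured that the exponents are optimal, and they asked whether radial symmetry can be replaced by a mixed norm \cite[Remark 1 iv), v)]{CK}.

\subsection{Main results}
We equip $\Sph$ with its normalized measure and set
\[
\|V\|_{q,s}:=\Big(|\Sph|\int_0^\infty\|V(r\,\cdot)\|_{L^s(\Sph)}^q\,r^{d-1}\rd r\Big)^{1/q},
\]
where $|\Sph|$ is the usual surface area. This norm is nondecreasing in $s$. It equals $\|V\|_q$ if $s=q$ or if $V$ is radial. Our standing assumption is
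\begin{equation}\label{admissible}
\frac{d^2}{2d-1}<q<d,\qquad q\leq s\leq\infty,\qquad s>\frac p2 .
\end{equation}
The lower bound on $q$ is equivalent to $p>d$, and it holds whenever $q\geq\frac{d+1}2$.

\begin{theorem}\label{thm sums}
Assume \eqref{admissible}. There is a constant $C=C(d,q,s)$ such that, for every complex $V$ with $\|V\|_{q,s}<\infty$, we have $|z_j|^\sigma\leq C\|V\|_{q,s}$ and
\begin{equation}\label{main}
\sum_j\delta(z_j)|z_j|^{p\sigma-1}\log^{p-1}\Big(2+\frac{\|V\|_{q,s}}{|z_j|^{\sigma}}\Big)\leq C\|V\|_{q,s}^p .
\end{equation}
In particular, \eqref{main} holds with $\|V\|_q$ in place of $\|V\|_{q,s}$ if $V$ is radial or if $q<\frac{d+1}2$.
\end{theorem}

\begin{theorem}\label{thm lower}
Let $V_R=\I\eps\mathbf 1_{B(0,R)}$ with $\eps=5R^{-1}\log R$. For all large $R$, the operator $-\Delta+V_R$ has at least $c_dR^d$ eigenvalues with $\frac12\leq|z_j|\leq2$ and $\delta(z_j)\geq\eps/2$, where $c_d>0$. Hence, for $V=V_R$, both sides of \eqref{main} are comparable to $R^{d-1}\log^pR$.
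\end{theorem}

\begin{remark}
i) Since $|z_j|^\sigma\leq C\|V\|_{q,s}$, Theorem \ref{thm sums} implies \cite[Theorem 1]{CK}, together with the excluded endpoint $\tilde p=p$. The case $s=\infty$ answers the mixed norm question of \cite{CK}.

ii) By Theorem \ref{thm lower}, \eqref{known} fails for $\tilde p<p$, and $\log^{p-1}(2+t)$ cannot be replaced in \eqref{main} by a function that grows faster as $t\to\infty$. This is so even for radial potentials. The two theorems give
\[
\sup_{\|V\|_{q,s}\leq M}\ \sum_{1/2\leq|z_j|\leq2}\delta(z_j)\asymp\frac{M^p}{\log^{p-1}M}\qquad\text{as } M\to\infty .
\]

iii) The conjecture in \cite{CK} is formulated as the failure, for $\beta<1$, of the inequality $\sum_j\delta(z_j)^\beta|z_j|^{\beta\tilde p\sigma-1}\leq C\|V\|_q^{\beta\tilde p}$. Theorem \ref{thm lower} confirms this for $\tilde p<p\frac{d-\beta}{\beta(d-1)}$, hence for all $\tilde p$ near the endpoint. We make no claim for larger $\tilde p$.

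iv) Up to scaling, $V_R$ is the potential studied in \cite{BPS,BP}, where related lower bounds are proved with an arbitrarily small loss in the power. Since we need the exact power of the logarithm, we give a separate proof.

v) The bound $|z_j|^\sigma\leq C\|V\|_{q,s}$ fails for $s<p/2$. Indeed, the potentials of \cite{BC} have size $\epsilon$ on a tube of length $\sim\epsilon^{-1}$ and width $\sim\epsilon^{-1/2}$, and they produce an eigenvalue near $1$. If the tube points at the origin from distance $\sim\epsilon^{-1}$, then $\|V\|_{q,s}\lesssim\epsilon^{(d-1)(\frac1{2s}-\frac1p)}$. Our proof does not cover the borderline $s=p/2$, which includes general $V\in L^{(d+1)/2}$.
\end{remark}

As in \cite{BGK,DHK,FSa,F3,CK}, we view the $z_j$ as zeros of a determinant formed from the Birman--Schwinger operator
\[
K(z):=V|V|^{-1/2}R_0(z)|V|^{1/2},\qquad R_0(z):=(-\Delta-z)^{-1}.
\]
In \cite{FSa,F3,CK} the determinant is estimated through the singular values of $K(z)$. The logarithm comes from estimating the eigenvalues instead. For a compact operator $T$, let $N(T)$ be the number of its eigenvalues of modulus at least $1$, counted with algebraic multiplicity. Let $Xf(L):=\int_Lf$ be the X-ray transform. Here the lines $L=y+\R\omega$, with $\omega\in\Sph$ and $y\in\omega^\perp$, carry the measure $\rd L=\rd y\,\rd\omega$.

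\begin{theorem}\label{thm count}
Assume \eqref{admissible}. There are $C,c,\eta>0$, depending only on $d,q,s$, such that for $|z|=1$, $z\neq1$ and $M:=\|V\|_{q,s}<\infty$,
\begin{equation}\label{count}
N(K(z))\leq C\int\big(X|V|-\eta\log(2+M)\big)_+\rd L+C\min\{M^{p-c},M^{p+c}\}.
\end{equation}
\end{theorem}

\begin{remark}
i) Up to errors that save a power of $M$, we reduce $K(z)$ to a direct sum of Volterra operators on lines. An exponential weight makes such an operator small. The errors tolerate weights as large as a small power of $M$, and this disposes of all lines on which $X|V|$ is below a small multiple of $\log M$.

ii) Exponential weights with an exponent of logarithmic size are a known device in the theory of resonances for smooth potentials, see \cite{M,SZ}. The wave packet decomposition that we use is of a standard type. For earlier appearances of line integrals of the potential in resolvent bounds and in high energy scattering, see \cite{BRV,BuP}.
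\end{remark}

Implicit constants depend only on $d,q,s$ and on auxiliary exponents. We write $D=-\I\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and we set $0/0=0$. Standard facts about the Schatten classes $\Sch^r$ and about determinants can be found in \cite{S}.

\section{Resolvent and X-ray estimates}
In Sections 2 and 3 we have $|z|=1$, $z\neq1$, and all bounds are uniform in $z$. By complex conjugation we may assume that $z=k^2$ with $\re k\geq0$ and $\im k>0$. We abbreviate $R_0=R_0(z)$.

Fix a smooth radial function $\psi$, supported in $\frac12\leq|\xi|\leq2$ and equal to $1$ near $\Sph$. Put $R_0^{\rm s}:=\psi(D)R_0$ and $R_0^{\rm e}:=R_0-R_0^{\rm s}$. The multiplier of the elliptic part $R_0^{\rm e}$ is $O(\langle\xi\rangle^{-2})$. The singular part is
\begin{equation}\label{wave}
R_0^{\rm s}=\I\int_0^\infty\e^{\I kt}U(t)\,\rd t,\qquad U(t):=\e^{-\I t|D|}\psi(D)(|D|+k)^{-1}.
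\end{equation}
By the standard stationary phase estimate for the half-wave propagator, the convolution kernel of $U(t)$ satisfies, for every $n$,
\begin{equation}\label{kernel}
|U(t)(x)|\lesssim_n\langle t\rangle^{-\frac{d-1}2}\langle t-|x|\rangle^{-n}.
\end{equation}

\begin{lemma}\label{lem resolvent}
Assume \eqref{admissible}. There is $\tau_0\in(0,1)$ such that
\begin{equation}\label{resolvent}
\|W_1R_0W_2\|_{\Sch^r}\lesssim\|W_1^2\|_{q/\tau_1,s/\tau_1}^{1/2}\|W_2^2\|_{q/\tau_2,s/\tau_2}^{1/2}
\end{equation}
whenever $|\tau_i-1|\leq\tau_0$ and $0<\frac{d-1}{r}<\frac{d(\tau_1+\tau_2)}{2q}-1$. For $\tau_1=\tau_2=1$ the last condition means $p<r<\infty$.
\end{lemma}

\begin{proof}
Let $q_i=q/\tau_i$. For small $\tau_0$ we have $2q_i>d$, and the Kato--Seiler--Simon inequality gives $\|W_i\langle D\rangle^{-1}\|_{\Sch^{2q_i}}\lesssim\|W_i\|_{2q_i}$. Since $\frac1r\leq\frac1{2q_1}+\frac1{2q_2}$, this proves \eqref{resolvent} for $R_0^{\rm e}$.

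For $R_0^{\rm s}$ we use three estimates:
\begin{align*}
\|W_1R_0^{\rm s}W_2\|^2&\lesssim\|W_1^2\|_{a_0,\infty}\|W_2^2\|_{a_0,\infty},&&\tfrac{d+1}2<a_0<d,\\
\|W_1R_0^{\rm s}W_2\|_{\Sch^{d+1}}^2&\lesssim\|W_1^2\|_{(d+1)/2}\|W_2^2\|_{(d+1)/2},\\
\|W_1R_0^{\rm s}W_2\|_{\Sch^{2}}^2&\lesssim\|W_1^2\|_{a_1}\|W_2^2\|_{a_2},&&\tfrac1{a_1}+\tfrac1{a_2}=\tfrac{d+1}d,\ \ a_1,a_2>1.
\end{align*}
With $R_0$ in place of $R_0^{\rm s}$, the first is \cite[Theorem 4.3]{FSi} combined with H\"older's inequality, and the second is \cite[Theorem 12]{FSa}. Both hold for $R_0^{\rm e}$ by the preceding argument, hence also for $R_0^{\rm s}$. The third is the Hardy--Littlewood--Sobolev inequality, because the kernel of $R_0^{\rm s}$ is $O(\langle x\rangle^{-(d-1)/2})$ by \eqref{kernel}.

We apply bilinear complex interpolation \cite[Theorems 4.4.1, 5.1.2]{BL} with weights $\theta_0,\theta_1,\theta_2\geq0$ of sum $1$. This bounds $\|W_1R_0^{\rm s}W_2\|_{\Sch^{r_0}}^2$ by a multiple of $\|W_1^2\|_{q_1,b_1}\|W_2^2\|_{q_2,b_2}$, provided that
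\begin{equation}\label{interp}
\frac1{b_i}=\frac{2\theta_1}{d+1}+\frac{\theta_2}{a_i},\qquad\frac1{q_i}=\frac{\theta_0}{a_0}+\frac1{b_i},\qquad\frac1{r_0}=\frac{\theta_1}{d+1}+\frac{\theta_2}2 .
\end{equation}
These relations imply
\[
\frac{d-1}{r_0}=\frac{d(\tau_1+\tau_2)}{2q}-1-\theta_0\Big(\frac d{a_0}-1\Big).
\]
It remains to solve \eqref{interp} with $b_i\leq s/\tau_i$ and $r_0\leq r$.

If $q<\frac{d+1}2$, take $\theta_0=0$. Since $\frac{2d}{d+1}<q<\frac{d+1}2$, there is a solution with $\theta_1,\theta_2>0$ for all $\tau_i$ near $1$. It has $b_i=q_i\leq s/\tau_i$ and $r_0<r$.

If $q\geq\frac{d+1}2$, that is $p\geq d+1$, fix $0<\theta_2<\frac2p-\frac1s$. Then \eqref{interp} determines $\theta_0,\theta_1,a_1,a_2$ as continuous functions of $(\tau_1,\tau_2,a_0)$ near $(1,1,d)$. At that point $a_1=a_2=\frac{2d}{d+1}$ and
\[
\frac{\theta_1}{d+1}=\frac1p-\frac{\theta_2}2>0,\qquad\theta_0=1-\frac{d+1}p+\frac{d-1}2\theta_2>0,\qquad\frac1{b_i}\geq\frac2p-\theta_2>\frac1s .
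\]
So the inequalities $\theta_0,\theta_1>0$, $a_i>1$ and $b_i<s/\tau_i$ hold in a neighborhood of $(1,1,d)$. Taking $a_0$ close enough to $d$ gives $r_0\leq r$.
\end{proof}

\begin{lemma}\label{lem xray}
If \eqref{admissible} holds, then $\|Xf\|_{L^p(\rd L)}\lesssim\|f\|_{q,s}$.
\end{lemma}

\begin{proof}
Let $p(a)=\frac{(d-1)a}{d-a}$, and note that $1/p(a)$ is affine in $1/a$. Drury \cite{D} proved that $\|Xf\|_{p(a)}\lesssim\|f\|_a$ for $1<a<\frac{d+1}2$. This settles the case $q<\frac{d+1}2$.

We also have $\|Xf\|_{p(a)}\lesssim\|f\|_{a,\infty}$ for $1<a<d$ (cf.\ \cite{DNO}). Indeed, if $|f(x)|\leq v(|x|)$ and $L$ has distance $\varrho$ from the origin, then
\[
\varrho^{\frac{d-1}{p(a)}}|Xf(L)|\leq2\int_1^\infty(\varrho t)^{d/a}v(\varrho t)\,\frac{t^{2-d/a}}{\sqrt{t^2-1}}\,\frac{\rd t}t .
\]
The kernel $t^{2-d/a}(t^2-1)^{-1/2}\mathbf 1_{t>1}$ lies in $L^u(\rd t/t)$ for $1\leq u<2$. Since $\frac1a-\frac1{p(a)}=\frac1d(1-\frac1{p(a)})\in(0,\frac12)$, Young's inequality on $(\R_+,\rd t/t)$ applies.

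For $q\geq\frac{d+1}2$, interpolation gives $\|Xf\|_p\lesssim\|f\|_{q,a_1/\theta}$, where $a_1<\frac{d+1}2$, $q<a_0<d$ and $\frac1q=\frac{1-\theta}{a_0}+\frac\theta{a_1}$. As $a_1\to\frac{d+1}2$ and $a_0\to d$, we have $a_1/\theta\to p/2<s$.
\end{proof}

\section{Eigenvalues of the Birman--Schwinger operator}

\subsection{The Schatten bound}
Weyl's inequality and Lemma \ref{lem resolvent} give
\begin{equation}\label{naive}
N(K(z))\leq\|K(z)\|_{\Sch^r}^r\lesssim M^r,\qquad r>p.
\end{equation}
For bounded $M$ this proves \eqref{count} with any $c>0$. We may therefore assume that $M$ is large, and we define a large length $R$ by
\[
M=R^{(d-1)/p}=R^{d/q-1}.
\]

For a compact operator $T$ with singular values $s_j(T)$, let $\Psi(T):=\sum_j\log_+s_j(T)$. Then $\Psi$ is additive over direct sums, it vanishes if $\|T\|\leq1$, and $\Psi(T)\leq\|T\|_{\Sch^r}^r$ for $r\geq1$. Also $\Psi(ATB)\leq\Psi(\|A\|\|B\|T)$ for bounded $A,B$. Moreover,
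\begin{equation}\label{Psi}
\begin{gathered}
N(T)\log2\leq\Psi(2T),\qquad\Psi(ST)\leq\Psi(S)+\Psi(T),\\
\Psi(S+T)\leq\Psi(2S)+\Psi(2T).
\end{gathered}
\end{equation}
The first two bounds follow from the product inequalities of Weyl and Horn. The third follows from $S+T=(1,1)(S\oplus T)(1,1)^*$.

\begin{definition}
A compact operator $T$, depending on $V$ and $z$, has \emph{order} $a$ if for each $b>a$ there are $c,R_*>0$, independent of $V$ and $z$, such that $\Psi(R^{-b}T)\leq R^{d-1-c}$ whenever $R\geq R_*$. It is \emph{negligible} if it has some negative order.
\end{definition}

By \eqref{Psi}, orders add under products, and a sum has the larger of the two orders. Multiplication by an operator of norm $O(R^a)$ adds $a$ to the order. Finally, $T$ has order $a$ if $\|T\|\lesssim R^a$ or if $\|T\|_{\Sch^r}\lesssim R^{a+(d-1)/r}$.

\subsection{Smoothing the potential}
We fix
\[
\alpha=\frac1{100d},\qquad\ell=R^{0.6},\qquad\lambda=R^{0.8},\qquad t_0=R^{1.02}.
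\]
Let $\varphi$ be the multiple of $\e^{-|x|}$ with integral $1$, and let $\varphi_\lambda(x)=\lambda^{-d}\varphi(x/\lambda)$. We write $V=V_1+V_2+V_3$, where
\[
V_0:=V\mathbf 1_{\{R^{-1-\alpha}\leq|V|\leq R^{-1+\alpha}\}},\quad V_1:=\varphi_\lambda*V_0,\quad V_2:=V_0-V_1,\quad V_3:=V-V_0 .
\]
Set
\[
W_1:=(\varphi_\lambda*|V_0|)^{1/2},\quad W_2:=|V_2|^{1/2},\quad W_3:=|V_3|^{1/2},\quad \tW_i:=V_i/W_i,
\]
so that $|\tW_i|\leq W_i$. We need three properties of these functions.

First, $\|f\|_{q,s}$ is the $L^q_x$ norm of $\|f(Ox)\|_{L^s(SO(d),\rd O)}$. By Minkowski's inequality, convolution with the radial probability density $\varphi_\lambda$ does not increase this norm. Hence
\begin{equation}\label{W mixed}
\|W_i^2\|_{q,s}\leq2M,\qquad i=1,2,3.
\end{equation}
Second, $\|V\|_q^q\leq R^{d-q}$ implies
\begin{equation}\label{W size}
\|f\|_\infty\leq2R^{-1+\alpha},\quad\|f\|_1\leq2R^{d-1+\alpha(q-1)}\qquad\text{for }f=V_0,\,W_1^2,\,W_2^2 .
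\end{equation}
Third, $|\nabla\varphi_\lambda|\leq\varphi_\lambda/\lambda$ implies $|\nabla V_1|,|\nabla W_1^2|\leq W_1^2/\lambda$, and therefore
\begin{equation}\label{W smooth}
|\nabla W_1|+|\nabla\tW_1|\leq2W_1/\lambda .
\end{equation}

We also truncate \eqref{wave}. Define
\[
m(D):=\I\int_0^{t_0}\e^{\I kt}U(t)\,\rd t,\qquad K_0:=\tW_1m(D)W_1 .
\]
Since $||\xi|-k|\geq||\xi|-1|$, the multiplier satisfies
\begin{equation}\label{m bound}
|m(\xi)|\lesssim\min\{t_0,||\xi|-1|^{-1}\}\,\mathbf 1_{\{1/2\leq|\xi|\leq2\}} .
\end{equation}

\begin{proposition}\label{prop reduction}
There is a negligible operator $E$ on $L^2(\R^d)\oplus L^2(\R^d)^3$ such that $N(K(z))=N\big((K_0^2\oplus0)+E\big)$.
\end{proposition}

\begin{proof}
Let $\bK$ be the operator on $L^2(\R^d)^3$ with entries $\bK_{ij}=\tW_iR_0W_j$, and let $w=(W_1^2+W_2^2+W_3^2)^{1/2}\geq|V|^{1/2}$. Recall that $AB$ and $BA$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Thus both $K(z)$ and $\bK$ have the nonzero eigenvalues of $(wR_0w)Vw^{-2}$, and so $N(K(z))=N(\bK)=N(\bK^2)$. By \eqref{W mixed} and Lemma \ref{lem resolvent} with $r\downarrow p$, the operator $\bK$ has order $0$.

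\emph{Step 1: $\bK_{3j}$ and $\bK_{j3}$ are negligible.}
Write $W_3=W_++W_-$, where $W_+$ lives on $\{|V|>R^{-1+\alpha}\}$ and $W_-$ on $\{|V|<R^{-1-\alpha}\}$. With $\tau=1\pm\tau_0$ we have $W_\pm^2\leq R^{\tau-1-\alpha\tau_0}|V|^\tau$, so
\[
\|W_\pm^2\|_{q/\tau,s/\tau}\leq R^{d\tau/q-1-\alpha\tau_0}.
\]
Lemma \ref{lem resolvent} gives
\[
\|W_\pm R_0W_j\|_{\Sch^r}+\|W_jR_0W_\pm\|_{\Sch^r}\lesssim R^{\frac{d(\tau+1)}{2q}-1-\frac{\alpha\tau_0}2},
\]
where $\frac{d-1}r$ can be taken arbitrarily close to $\frac{d(\tau+1)}{2q}-1$. So these operators have order $-\alpha\tau_0/2$.

\emph{Step 2: $\bK_{ij}-\tW_im(D)W_j$ is negligible for $i,j\in\{1,2\}$.}
By \eqref{W size}, we have $\|\tW_iR_0^{\rm e}W_j\|\lesssim R^{-1+\alpha}$. By \eqref{kernel}, the kernel of $R_0^{\rm s}-m(D)$ is $O(t_0^{-(d-1)/2})$. Hence
\[
\|\tW_i(R_0^{\rm s}-m(D))W_j\|_{\Sch^2}\lesssim t_0^{-\frac{d-1}2}R^{d-1+\alpha(q-1)}=R^{\frac{d-1}2-\frac{d-1}{100}+\alpha(q-1)},
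\]
and $\alpha(q-1)<\frac{d-1}{100}$.

\emph{Step 3: $\bK_{i2}\bK_{2j}$ is negligible for all $i,j$.}
By Steps 1 and 2 it suffices to treat $\tW_im(D)V_2m(D)W_j$ for $i,j\in\{1,2\}$. Plancherel's theorem gives
\[
\|m(D)V_2m(D)\|_{\Sch^2}^2\lesssim\int|\widehat{V_0}(\zeta)|^2\,|1-\widehat\varphi(\lambda\zeta)|^2\int|m(\xi)|^2|m(\xi+\zeta)|^2\,\rd\xi\,\rd\zeta .
\]
For a unit vector $e$ and an interval $J$, the set $\{\omega\in\Sph:\omega\cdot e\in J\}$ has measure $O(|J|^{1/2})$. Summing over intervals of length $(t_0|\zeta|)^{-1}$ and using \eqref{m bound}, we get for $\frac12\leq\varrho\leq2$
\[
\int_{\Sph}|m(\varrho\omega+\zeta)|^2\rd\omega\lesssim\int_{\Sph}\frac{t_0^2\,\rd\omega}{\langle t_0(\varrho^2+|\zeta|^2-1+2\varrho\,\omega\cdot\zeta)\rangle^{2}}\lesssim\frac{t_0^2}{(t_0|\zeta|)^{1/2}} .
\]
Since $m$ is radial and $\|m\|_2^2\lesssim t_0$, the $\xi$-integral is $O(t_0^{5/2}|\zeta|^{-1/2})$. Furthermore $|1-\widehat\varphi(\lambda\zeta)|^2\lesssim(\lambda|\zeta|)^{1/2}$, and $\|V_0\|_2^2\lesssim R^{d-2+\alpha q}$ by \eqref{W size}. Therefore
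\[
\|\tW_im(D)V_2m(D)W_j\|_{\Sch^2}^2\lesssim R^{-2+2\alpha}\,t_0^{5/2}\lambda^{1/2}R^{d-2+\alpha q}=R^{d-1-0.05+\alpha(q+2)},
\]
and $\alpha(q+2)\leq0.02$.

\emph{Step 4.}
Let $P$ be the projection onto the first component of $L^2(\R^d)^3$. By Steps 1 and 3, $S:=\bK(1-P)\bK$ has order $-2a$ for some $a>0$. We factor $\bK^2$ through $\operatorname{ran}P\oplus L^2(\R^d)^3$:
\[
\bK^2=\bK P\bK+S=\begin{pmatrix}\bK P&R^{-a}\end{pmatrix}\begin{pmatrix}P\bK\\R^aS\end{pmatrix}.
\]
Reversing the factors shows that $\bK^2$ has the same nonzero eigenvalues as
\[
\begin{pmatrix}\bK_{11}^2+PSP&R^{-a}P\bK\\R^aS\bK P&S\end{pmatrix}.
\]
All terms other than $\bK_{11}^2$ have order $-a$, and $\bK_{11}^2-K_0^2$ is negligible by Step 2.
\end{proof}

\subsection{Gain of the logarithm}

\begin{proposition}\label{prop weight}
Let $0<\gamma\leq\frac1{10}$ and let $R$ be large. There is a self-adjoint operator $B$ on $L^2(\R^d)$ with $R^{-\gamma}\leq B\leq1$ such that
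\[
\Psi(2BK_0B^{-1})\lesssim\int\Big(X|V|-\frac\gamma8\log R\Big)_+\rd L .
\]
\end{proposition}

\begin{proof}
Set $F:=(X(W_1^2)-\frac\gamma8\log R)_+$. By Jensen's inequality and the translation invariance of $\rd L$, we have $\int F\,\rd L\leq\int(X|V|-\frac\gamma8\log R)_+\rd L$. So it suffices to prove the bound with $\int F\,\rd L$ on the right.

\emph{Step 1: a discrete family of lines.}
For $n\in\Z^d$ let $\omega_n=n/|n|$, with $\omega_0\in\Sph$ arbitrary. The set $I:=\{n\in\Z^d:||n|-\ell|\leq2\sqrt d\}$ has $O(\ell^{d-1})$ elements. By averaging over rotations, we can choose the coordinate axes so that
\[
\sum_{n\in I}\int_{\omega_n^\perp}F(y+\R\omega_n)\,\rd y\leq\#I\int F\,\rd L .
\]
For each $n$, let $\Gamma_n$ be a translate of a cubic lattice in $\omega_n^\perp$ with spacing $h:=\ell/\sqrt d$. By averaging over translations, we can choose the $\Gamma_n$ so that
\begin{equation}\label{lines}
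\sum_{n\in I}\sum_{y\in\Gamma_n}F(y+\R\omega_n)\leq h^{1-d}\,\#I\int F\,\rd L\lesssim\int F\,\rd L .
\end{equation}
If $u\in L^2(\R^d)$ has Fourier support in a ball of radius $2\sqrt d/\ell=2/h$, then the sampling theorem in the hyperplanes orthogonal to $\omega_n$ gives
\begin{equation}\label{sampling}
\|u\|_2^2=h^{d-1}\sum_{y\in\Gamma_n}\int_\R|u(y+t\omega_n)|^2\,\rd t .
\end{equation}
Choose a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_n\chi(\xi-n)^2=1$, and put $\chi_n(\xi)=\chi(\ell\xi-n)$. By \eqref{sampling},
\[
(\Phi f)_{n,y}(t):=h^{\frac{d-1}2}(\chi_n(D)f)(y+t\omega_n)
\]
defines an isometry $\Phi:L^2(\R^d)\to\mathcal G:=\bigoplus_{n\in\Z^d}\bigoplus_{y\in\Gamma_n}L^2(\R)$. A bounded continuous function on $\R^d$ acts on $\mathcal G$ through multiplication by its restrictions to the lines.

\emph{Step 2: multiplication operators.}
We claim that for bounded Lipschitz $g$,
\begin{equation}\label{commutator}
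\|\Phi g-g\Phi\|\lesssim\ell\|\nabla g\|_\infty .
\end{equation}
By scaling we may take $\ell=1$. Convolving $g$ with a Schwartz function of integral $1$ changes $g$ uniformly by $O(\|\nabla g\|_\infty)$, so we may assume that $\supp\widehat g\subset B(0,1)$. Then \eqref{sampling} applies to $[\chi_n(D),g]f$, and
\[
\|(\Phi g-g\Phi)f\|^2=\sum_n\|[\chi_n(D),g]f\|_2^2 .
\]
We have $[\chi_n(D),g]f(x)=\int\e^{\I n\cdot v}G_x(v)\,\rd v$, where
\[
G_x(v)=\check\chi(v)\,(g(x-v)-g(x))\,f(x-v).
\]
Parseval's identity for the periodization of $G_x$ and the Cauchy--Schwarz inequality yield
\[
\sum_n|[\chi_n(D),g]f(x)|^2\lesssim\int\langle v\rangle^{d+1}|G_x(v)|^2\rd v\lesssim\|\nabla g\|_\infty^2\int\frac{|f(x-v)|^2}{\langle v\rangle^{d+1}}\,\rd v .
\]
Integration in $x$ proves \eqref{commutator}.

\emph{Step 3: the multiplier.}
Define $\mathcal M$ on $\mathcal G$ to be zero on the components with $n\notin I$, and by
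\[
(\mathcal Mu)_{n,y}(t):=\frac{\I}{1+k}\int_0^{t_0}\e^{\I kt'}u_{n,y}(t-t')\,\rd t',\qquad n\in I .
\]
Then $\|\mathcal M\|\leq t_0$. The components of $(\Phi m(D)-\mathcal M\Phi)f$ are the samples of $((m-m_n)\chi_n)(D)f$, where $m_n=0$ for $n\notin I$ and
\[
m_n(\xi)=\frac{\I}{1+k}\int_0^{t_0}\e^{\I t(k-\omega_n\cdot\xi)}\,\rd t,\qquad n\in I .
\]
Let $\xi\in\supp\chi_n$. If $n\notin I$, then $|m(\xi)|\lesssim\ell$ by \eqref{m bound}. If $n\in I$, then $\psi(\xi)=1$, $|\xi|=1+O(\ell^{-1})$ and $|\xi|=\omega_n\cdot\xi+O(\ell^{-2})$, so that $|m(\xi)-m_n(\xi)|\lesssim t_0/\ell+t_0^2/\ell^2$. By \eqref{sampling},
\[
\|\Phi m(D)-\mathcal M\Phi\|\lesssim R^{0.84}.
\]
Let $\mathcal K:=\tW_1\mathcal MW_1$. Combining the last bound with \eqref{W size}, \eqref{W smooth} and \eqref{commutator}, we obtain
\begin{equation}\label{intertwine}
\|\Phi K_0-\mathcal K\Phi\|\lesssim R^{-1+\alpha}\big(t_0\ell/\lambda+R^{0.84}\big)\lesssim R^{-0.15}.
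\end{equation}

\emph{Step 4: Volterra operators.}
The nonzero components $\mathcal K_L$ of $\mathcal K$ belong to lines $L=y+\R\omega_n$ with $n\in I$. In the parameter along $L$, they have the kernels
\[
\frac{\I}{1+k}\,\tW_1(t)\,\e^{\I k(t-t')}\mathbf 1_{\{0<t-t'<t_0\}}\,W_1(t').
\]
Let $\Lambda_L:=\int_LW_1^2$. By \eqref{W size} and \eqref{W smooth}, the sum of $\Lambda_L$ over these lines is finite, so $\mathcal K$ is Hilbert--Schmidt. Call such a line \emph{light} if $\Lambda_L\leq\frac\gamma4\log R$, and \emph{heavy} otherwise. Define a multiplication operator $A$ on $\mathcal G$ by
\[
A(t):=4\int_{-\infty}^tW_1(t')^2\,\rd t'\quad\text{on light lines},
\]
and by $A:=0$ on all other components. Then $0\leq A\leq\gamma\log R$.

On a light line, the kernel of $\e^{-A}\mathcal K_L\e^A$ is bounded by $W_1(t)\e^{A(t')-A(t)}W_1(t')\mathbf 1_{\{t'<t\}}$. The Schur test with test function $W_1$ gives $\|\e^{-A}\mathcal K_L\e^A\|\leq\frac14$.

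For heavy lines, consider first an operator $T$ with kernel $a(t)\e^{\I k(t-t')}\mathbf 1_{\{t'<t\}}b(t')$, where $\|a\|_2^2,\|b\|_2^2\leq\Lambda$. Divide $\R$ into $j$ intervals that carry equal parts of $\int(|a|^2+|b|^2)$. The diagonal blocks of $T$ have norm at most $\Lambda/j$. The remainder has rank at most $j-1$, because the kernel factorizes when $t$ lies in one of the intervals and $t'$ lies to the left of that interval. Hence $s_j(T)\leq\Lambda/j$, and
\[
\Psi(8T)\leq\sup_{j\geq0}\log\frac{(8\Lambda)^j}{j!}\leq8\Lambda .
\]
Now $\mathbf 1_{\{0<t-t'<t_0\}}=\mathbf 1_{\{t'<t\}}-\mathbf 1_{\{t'\leq t-t_0\}}$. So $\mathcal K_L$ is the difference of two such operators with $\Lambda=\Lambda_L$, the second one followed by a translation. By \eqref{Psi}, $\Psi(4\mathcal K_L)\leq16\Lambda_L\leq32F(L)$ for heavy $L$. With \eqref{lines} we conclude that
\begin{equation}\label{model}
\Psi(4\e^{-A}\mathcal K\e^A)\lesssim\int F\,\rd L .
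\end{equation}

\emph{Step 5.}
Let $B:=(\Phi^*\e^{-2A}\Phi)^{1/2}$, so that $R^{-\gamma}\leq B\leq1$. Then $J:=\e^{-A}\Phi B^{-1}$ is an isometry and $B=J^*\e^{-A}\Phi$. Thus
\[
BK_0B^{-1}=J^*\e^{-A}\mathcal K\e^AJ+J^*\e^{-A}(\Phi K_0-\mathcal K\Phi)B^{-1}.
\]
By \eqref{intertwine}, the last term has norm $O(R^{\gamma-0.15})$, which is at most $\frac14$ for large $R$. The claim follows from \eqref{Psi} and \eqref{model}.
\end{proof}

\subsection{Proof of Theorem \ref{thm count}}
Fix $0<\gamma\leq\frac1{10}$ such that the operator $E$ of Proposition \ref{prop reduction} has order $-2\gamma$. Take $B$ from Proposition \ref{prop weight}. Conjugation by $B\oplus1$ does not change the eigenvalues of $(K_0^2\oplus0)+E$. Applying the three inequalities in \eqref{Psi}, we get for large $R$ and some $c'>0$
\begin{align*}
N(K(z))\log2&\leq\Psi\big(4(BK_0B^{-1})^2\big)+\Psi(4R^\gamma E)\\
&\leq2\Psi(2BK_0B^{-1})+R^{d-1-c'}\\
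&\lesssim\int\Big(X|V|-\frac\gamma8\log R\Big)_+\rd L+R^{d-1-c'}.
\end{align*}
Since $R^{d-1}=M^p$, this is \eqref{count} for large $M$. The remaining values of $M$ are covered by \eqref{naive}.\qed

\section{Eigenvalue sums}

\subsection{Proof of Theorem \ref{thm sums}}
We may assume that $V\neq0$. For $\kappa>0$ put
\[
M(\kappa):=\kappa^{-2\sigma}\|V\|_{q,s},\qquad\mathcal L(\kappa):=\log(2+M(\kappa)),\qquad w_V(\kappa):=\kappa^{p-d}\mathcal L(\kappa)^{p-1}.
\]
Write $z_j=k_j^2$ with $\im k_j>0$. Since $\delta(z_j)\leq2|k_j|\im k_j$, it follows from \eqref{exponents} that \eqref{main} is a consequence of
\begin{equation}\label{goal}
\sum_jw_V(|k_j|)\im k_j\lesssim\|V\|_{q,s}^p .
\end{equation}

\emph{Step 1: scaling.}
If $|z|=\kappa^2$, then $K(z)$ is unitarily equivalent to the Birman--Schwinger operator of $\kappa^{-2}V(\cdot/\kappa)$ at $z/\kappa^2$. Lemma \ref{lem resolvent} therefore gives
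\begin{equation}\label{scaled}
\|K(z)\|_{\Sch^r}\lesssim M(\kappa),\qquad r>p .
\end{equation}
Since $-1$ is an eigenvalue of $K(z_j)$, this proves $|z_j|^\sigma\lesssim\|V\|_{q,s}$. In the same way, Theorem \ref{thm count} gives $N(K(z))\lesssim G_V(\kappa)$, where
\[
G_V(\kappa):=\kappa^{d-2}\int\big(X|V|-\eta\kappa\mathcal L(\kappa)\big)_+\rd L+\min\{M(\kappa)^{p-c},M(\kappa)^{p+c}\}.
\]
Lemma \ref{lem xray} and the inequality $(x-y)_+\leq x^py^{1-p}$ show that $G_V(\kappa)\lesssim M(\kappa)^p$. We claim that also
\begin{equation}\label{G integral}
\int_0^\infty G_V(\kappa)w_V(\kappa)\,\rd\kappa\lesssim\|V\|_{q,s}^p .
\end{equation}
The function $g(\kappa)=\kappa\mathcal L(\kappa)$ satisfies $\kappa g'/g\geq1-2\sigma>0$, because $M\leq(2+M)\log(2+M)$. So the first term of $G_V$ contributes
\[
\iint(X|V|-\eta g)_+\,g^{p-1}\frac{\rd\kappa}\kappa\,\rd L\lesssim\iint(X|V|-\eta g)_+\,g^{p-2}\,\rd g\,\rd L\lesssim\big\|X|V|\big\|_p^p ,
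\]
and Lemma \ref{lem xray} applies. Since $\kappa^{p-d+1}=\|V\|_{q,s}^pM(\kappa)^{-p}$, the second term contributes a constant times
\[
\|V\|_{q,s}^p\int_0^\infty\min\{M^{-c},M^c\}\log^{p-1}(2+M)\,\frac{\rd M}M\lesssim\|V\|_{q,s}^p .
\]
This proves \eqref{G integral}.

\emph{Step 2: the determinant.}
Fix an integer $n>p$. For $\im k>0$ define
\[
f(k):=\det\big(1-(-K(k^2))^n\big)=\prod_{\zeta^n=1}\det{}_n\big(1+\zeta K(k^2)\big),
\]
where $\det_n$ is the regularized determinant. This function is analytic. By \cite[Lemma 3.2, Proposition 4.1]{F3}, the factor with $\zeta=1$ vanishes at $k_j$ to an order equal to the algebraic multiplicity of $z_j$. By \eqref{scaled} and $2n\sigma>1$, we have $f(k)=1+o(|k|^{-1})$ as $|k|\to\infty$.

If $\mu_i$ are the eigenvalues of $K(k^2)$, then
\[
\log_+|f(k)|\leq\sum_i\log(1+|\mu_i|^n)=\int_0^\infty N(tK(k^2))\,\frac{n\,\rd t}{t(1+t^n)}\lesssim u(|k|),
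\]
where
\[
u(\kappa):=\int_0^\infty G_{tV}(\kappa)\,\frac{\rd t}{t(1+t^n)}\lesssim M(\kappa)^p .
\]
The function $u$ is continuous by dominated convergence. Since $w_V\lesssim w_{tV}\log^{p-1}(2+1/t)$, we can apply \eqref{G integral} to $tV$ and obtain
\begin{equation}\label{u integral}
\int_0^\infty u\,w_V\,\rd\kappa\lesssim\|V\|_{q,s}^p\int_0^\infty\frac{t^{p-1}\log^{p-1}(2+1/t)}{1+t^n}\,\rd t\lesssim\|V\|_{q,s}^p .
\end{equation}

\emph{Step 3: Carleman's inequality.}
Fix $\kappa>0$. The map $\zeta=k+\kappa^2/k$ sends $\{\im k>0,\ |k|>\kappa\}$ conformally onto the upper half-plane. There $\tilde f(\zeta):=f(k)$ is bounded and analytic. For any finite collection of its zeros $\zeta_j$, the Poisson--Jensen inequality gives
\[
\log|\tilde f(\I y)|\leq\sum_j\log\Big|\frac{\I y-\zeta_j}{\I y-\overline{\zeta_j}}\Big|+\frac1{\pi y}\int_\R\log_+|\tilde f(x)|\,\rd x,\qquad y>0 .
\]
Multiplying by $y$ and letting $y\to\infty$, we find $2\pi\sum_j\im\zeta_j\leq\int_\R\log_+|\tilde f|$. We have $\im\zeta=(1-\kappa^2/|k|^2)\im k$. Moreover, the semicircle $|k|=\kappa$ corresponds to $[-2\kappa,2\kappa]$, and $|\rd\zeta/\rd k|\leq1$ on the rest of the boundary. Hence
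\begin{equation}\label{carleman}
\sum_{|k_j|\geq2\kappa}\im k_j\lesssim\kappa u(\kappa)+\int_\kappa^\infty u(t)\,\rd t .
\end{equation}
For $\kappa\leq t$ we have $\mathcal L(t)\leq\mathcal L(\kappa)\leq\mathcal L(t)+\log(t/\kappa)$. As $p>d$, it follows that
\[
\int_0^tw_V(\kappa)\,\frac{\rd\kappa}\kappa\asymp w_V(t)\asymp w_V(t/2).
\]
Integrating \eqref{carleman} against $w_V(\kappa)\,\rd\kappa/\kappa$ and using \eqref{u integral}, we arrive at \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{thm lower}}
On spherical harmonics of degree $l$ the radial equation is a Bessel equation of order $\nu=l+\frac d2-1$. For $\re w>0$ let $h_+(w)=\sqrt w\,H_\nu^{(1)}(w)$ and $h_-(w)=\sqrt w\,H_\nu^{(2)}(w)=\overline{h_+(\overline w)}$. Both functions solve $h''+(1-(\nu^2-\frac14)w^{-2})h=0$, and $h_++h_-=2\sqrt w\,J_\nu$.

Let $0<b<1$. We claim that
\begin{equation}\label{riccati}
h_\pm(w)\neq0\quad\text{and}\quad\Big|\frac{h_\pm'(w)}{h_\pm(w)}\mp\I\Big|<b\qquad\text{if } |\nu^2-\tfrac14|\leq b(\re w)^2 .
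\end{equation}
It suffices to consider $h_+$. On the line $w=x+\I t$, the function $v=h_+'/h_+-\I$ satisfies
\[
\frac{\rd v}{\rd t}=2v-\I v^2+\I(\nu^2-\tfrac14)w^{-2}.
\]
By the large argument asymptotics of the Hankel function, $v\to0$ as $t\to+\infty$. If the claim were false, there would be a largest $t$ with $|v|=b$. At that point $\rd|v|/\rd t\geq2b-b^2-b>0$, which is impossible. This proves \eqref{riccati}.

From now on $b$ is a small absolute constant, $R$ is large and $\nu\leq\sqrt b\,R/2$. By \eqref{riccati},
\[
Y_\pm(\kappa):=\kappa\,\frac{h_\pm'(\kappa R)}{h_\pm(\kappa R)}=\pm\I\kappa+O(b)\qquad\text{for }\kappa\in\C,\ |\kappa-1|<\tfrac12 .
\]
Cauchy's estimate gives $Y_+'=\I+O(b)$ for $|\kappa-1|\leq\frac13$. We can also write $(h_+/h_-)(\kappa R)=\e^{\I R\Theta(\kappa)}$, where $\Theta$ is analytic, real for real $\kappa$, and $|\Theta'-2|\leq2b$.

For $|\kappa-1|\leq\frac14$ let $z=\kappa^2+\I\eps$, and let $k=\sqrt z=\kappa+O(\eps)$. The regular radial solution in $r<R$ is $r^{-(d-1)/2}(h_++h_-)(\kappa r)$. If $\im z>0$, then $\im k>0$, and $r^{-(d-1)/2}h_+(kr)$ is an exponentially decaying solution in $r>R$. Their Wronskian at $r=R$ vanishes if
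\begin{equation}\label{matching}
\e^{\I R\Theta(\kappa)}=\frac{Y_+(k)-Y_-(\kappa)}{Y_+(\kappa)-Y_+(k)} .
\end{equation}
Since $\kappa-k=-\I\eps/(\kappa+k)$, the right side equals $4\I\kappa^2\eps^{-1}(1+O(b))$. We can thus write it as $\eps^{-1}\e^{g(\kappa)}$, where $g$ is analytic and bounded uniformly in $\nu$ and $R$. So \eqref{matching} holds if, for some $n\in\Z$,
\begin{equation}\label{quantization}
\Theta(\kappa)-\frac{2\pi n}R=-\frac{\I}R\Big(\log\frac1\eps+g(\kappa)\Big).
\end{equation}

There are $\gtrsim R$ integers $n$ such that $\Theta(\kappa_n)=2\pi n/R$ for some $\kappa_n\in[\frac78,\frac98]$. On the circle $|\kappa-\kappa_n|=R^{-1}\log R$, the left side of \eqref{quantization} has modulus at least $(2-2b)R^{-1}\log R$, while the right side has modulus at most $R^{-1}\log R$. By Rouch\'e's theorem, \eqref{quantization} has a solution $\kappa$ inside this circle. It satisfies $|\im\kappa^2|\leq\frac52R^{-1}\log R=\eps/2$. Hence $z=\kappa^2+\I\eps$ is an eigenvalue with $\im z\geq\eps/2$ and $\frac12\leq|z|\leq2$. Different $n$ give different $z$, since $z$ determines $\kappa$, and $\kappa$ determines $n$ through \eqref{quantization}.

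The spherical harmonics with $\nu\leq\sqrt b\,R/2$ span a space of dimension $\gtrsim R^{d-1}$. So we have found $\gtrsim R^d$ eigenvalues, counted with multiplicity. Finally, $\|V_R\|_{q,s}\asymp R^{(d-1)/p}\log R$. The left side of \eqref{main} is therefore $\gtrsim R^d\eps\log^{p-1}R\asymp R^{d-1}\log^pR\asymp\|V_R\|_{q,s}^p$, and the reverse inequality is Theorem \ref{thm sums}.\qed

\end{document}
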